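# A tagged particle in the partially asymmetric exclusion process with defects: the BBP transition and its deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura and Sasamoto found the multi-time fluctuations of a tagged particle in the totally asymmetric exclusion process with step initial data and finitely many slow particles. We solve this problem when particles jump in both directions. The defects may have their own left and right rates and may be placed anywhere ahead of the tagged particle. We recover the Airy, Baik–Ben Arous–Péché (BBP) and Dyson limits when the critical defects are far apart. When they are at bounded distance, we obtain continuous families of new limit processes.

## 1. Introduction

Fix $p>q\ge0$, and put $\gamma=p-q$ and $\tau=q/p$. Particles $x_1>x_2>\cdots$ on $\mathbb Z$ start from $x_i(0)=-i$. Particle $i$ jumps right at rate $p_i>0$ and left at rate $q_i\ge0$, subject to exclusion. It is *normal* if $(p_i,q_i)=(p,q)$, and a *defect* otherwise. There are finitely many defects. We write $y_i=x_i+i$ for the displacement and tag particle $M$.

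### 1.1 Previous results

**One-directional jumps.** Imamura and Sasamoto [IS] obtained a Fredholm determinant for the multi-time law of $y_M$ in discrete-time TASEP, and discussed the continuous-time version. At the level of kernels they found three limits:

- the Airy process for $t/M<u_c$;
- a multi-time BBP law at $t/M=u_c$;
- the extreme particle of a finite Dyson Brownian motion for $t/M>u_c$ or fixed $M$.

See also [BBP, Ba, BP]. Later work treats general initial data and rates [MQR, BLSZ], moving walls [BBF, FG], and slow particles in $q$-TASEP [Bar]. In these models a particle is unaffected by those behind it.

**Two-directional jumps, identical particles.** Tracy and Widom [TW] proved the one-point limit. Aggarwal and Borodin [AB] obtained BBP laws from special random initial data. Convergence to the KPZ fixed point is due to Quastel and Sarkar [QS] and Aggarwal, Corwin and Hegde [ACH].

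**Two-directional jumps, particle-dependent rates.** Known results concern stability, speeds and invariant measures [MMPW, MPW], and diffusive limits of finite systems [MMPW, KPS]. I know of no exact formula for the tagged particle, and no previous analogue of the results of [IS] for general defects.

### 1.2 Scaling

Define
$$r_{i,j}=\prod_{l=i}^{j-1}\frac{q_l}{p_l},\qquad \frac1{v_i}=\sum_{l\ge i}\frac{r_{i,l}}{p_l},\qquad\text{so that}\quad \frac{p_i}{v_i}-\frac{q_i}{v_{i+1}}=1. \tag{1}$$
The *effective speed* $v_i$ will replace the TASEP jump rate.

Fix $v\in(0,\gamma)$ and let $T\to\infty$. Put
$$\rho=1-\frac v\gamma,\qquad u=\frac{\gamma}{(\gamma-v)^2},\qquad \theta_T(i)=\frac{\gamma\sqrt v}{(\gamma-v)^3}\,\frac{i}{T^{3/2}}.$$
For any labelled particle system $\xi$ set
$$\phi^\xi(i,t)=\frac{\xi_i(t)-vt+i/\rho}{\sqrt{vT}}.$$
The rescaled trajectory of particle $i$ is $\Phi_i(s)=\phi^x(i,ui+sT)$. By convention $\phi^x=+\infty$ at times outside $[0,T^2]$.

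### 1.3 Two random operators

Let $\mathfrak d(0)=0$ and $\mathfrak d(s)=+\infty$ for $s\ne0$. With $\mathcal L$ the directed landscape [DOV], let $\mathcal K_0$ be the identity and
$$\mathcal K_\theta F(s)=\inf_z\{F(z)-\mathcal L(z/2,0;s/2,\theta)\},\qquad \theta>0.$$
Thus $\mathcal K_1\mathfrak d(2s)=s^2-\mathcal A_2(s)$, where $\mathcal A_2$ is the Airy process.

The second operator has parameters $\beta\in\mathbb R^k$ and $r_1,\dots,r_{k-1}\in[0,1)$. Put $r_0=r_k=0$. Let $W$ be a two-sided Brownian motion in $\mathbb R^k$ with drift $\beta$ and covariances $r_i\cdots r_{j-1}$ for $i\le j$.

Let $J$ be the Markov chain started at $k$ that steps from $j\ge1$ to $j-1$ with probability
$$\frac{1-r_j}{1-r_{j-1}r_j},\tag{2}$$
and to $j+1$ otherwise. Let $\sigma$ be its hitting time of $0$. A *policy* from $s$ is a sequence $s=Z_0\ge Z_1\ge\cdots\ge Z_\sigma$ in which $Z_{n+1}$ is a function of $J_0,\dots,J_n$. With $W$ held fixed, define
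$$\mathcal BF(s)=\inf_{\text{bounded policies}}\mathsf E_J\Big[F(Z_\sigma)+\sum_{n<\sigma}\big(W_{J_n}(Z_n)-W_{J_n}(Z_{n+1})\big)\Big].\tag{3}$$
For $k=0$, $\mathcal B$ is the identity. If all $r_j=0$, the chain is deterministic and (3) is Brownian last passage percolation, up to sign.

### 1.4 Results

**Theorem 1.** Let $M\ge1$ and the labels and rates of the defects depend on $T$. Assume the following.

1. The number of defects is bounded, their labels are at most $M$, and $p_i,1/p_i,q_i$ are bounded. Also $\theta_T(M)\to\theta\in[0,\infty)$.
2. There are $k\ge0$ defects $a_1<\dots<a_k$, called *bottlenecks*, with
$$\sqrt{T/v}\,(v_{a_j}-v)\to\beta_j\in\mathbb R,\qquad r_{a_j,a_{j+1}}\to r_j,\qquad\theta_T(a_j)\to\theta_j .$$
3. Every other defect satisfies $\sqrt T\,(v_i-v)/\log^5T\to+\infty$.

Let $\vartheta_1<\dots<\vartheta_l$ be the distinct values among the $\theta_j$. Let $\mathcal B_i$ be the operator (3) with the parameters of the bottlenecks having $\theta_j=\vartheta_i$. Then the finite-dimensional distributions of $\Phi_M$ converge to those of
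$$\mathcal K_{\theta-\vartheta_l}\,\mathcal B_l\,\mathcal K_{\vartheta_l-\vartheta_{l-1}}\cdots\mathcal B_1\,\mathcal K_{\vartheta_1}\,\mathfrak d ,$$
where all the operators are independent. For $k=0$ the limit is $\mathcal K_\theta\mathfrak d$.

The hypotheses force $r_j<1$, as shown in Section 5.

**Corollary 2 (phase diagram).** Fix the defects, with labels at most $M$, and let $v_*=\min_iv_i$. If $v_*<\gamma$, let $a_1<\dots<a_k$ be the minimizers. Put $u_c=\gamma/(\gamma-v_*)^2$, and let $X=\mathcal B\mathfrak d$ with $\beta=0$ and $r_j=r_{a_j,a_{j+1}}$.

- If $v<v_*$ and $\theta_T(M)=1$, then $\Phi_M(2s)$ converges to $s^2-\mathcal A_2(s)$.
- If $v=v_*<\gamma$ and $\theta_T(M)=1$, then $\Phi_M$ converges to $\mathcal K_1X$.
- If $v=v_*<\gamma$ and $M=o(T^{3/2})$, then $\Phi_M$ converges to $X$.

The first case is $1/\gamma<t/M<u_c$ and the second is $t/M=u_c$. The third includes both $t/M>u_c$ (take $T=M$) and fixed $M$.

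**Corollary 3 (universality and its failure).**

(a) Suppose all $r_j=0$ in Theorem 1, which holds if $k=1$ or if all $a_{j+1}-a_j\to\infty$. Then the limit has the law of $\mathcal K_\theta\mathcal B\mathfrak d$, whatever the $\theta_j$. This is also the limit for TASEP whose first $k$ particles have rates $v+\beta_j\sqrt{v/T}$ and whose other particles have rate $\gamma$.

(b) For $k=2$, $\beta=0$ and $r_1=r$,
$$X\overset{d}{=}\sqrt r\,B+\sqrt{1-r}\,\Lambda .$$
Here $B$ is a standard Brownian motion and $\Lambda$ is the smallest eigenvalue of an independent $2\times2$ Hermitian Brownian motion. Every $r\in[0,1)$ occurs. Different $r$ give different laws for $X$, and also for $\mathcal K_1X$. For $0<r<1$ these laws differ from the corresponding TASEP limits of every rank with $\beta=0$.

**Example.** Let $q>0$. Take $n$ identical defects with rates $(\bar p,\bar q)$, spaced $\ell$ labels apart, where $\bar q>0$ and $\bar v=\bar p\gamma/(\gamma+\bar q)<\gamma$. Let $e_j$ be the value of $1/v_i-1/\gamma$ at the $j$th defect. By (1),
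$$e_n=1/\bar v-1/\gamma,\qquad e_j=e_n+(\bar q/\bar p)\tau^{\ell-1}e_{j+1}.$$
For fixed $\ell$ the first defect is the only minimizer of $v_i$. The transition therefore has rank one, whereas in TASEP it has rank $n$. Rank $n$ is restored when $\tau^\ell\sqrt T\to0$.

Theorem 1 extends the continuous-time forms of Theorems 2-2, 2-3, 2-3′, 2-4, 2-4′ and 3 of [IS]. I do not treat the onset of motion (their Theorem 2-1), and I give no finite-time determinant.

The main external input is the theorem of [ACH] for ASEP without defects. Defects are handled through an exact variational identity for weighted averages of the particle positions, equation (10) below.

## 2. Profiles and the operator $\mathcal B$

A *profile* is a function $F:\mathbb R\to\mathbb R\cup\{+\infty\}$ with three properties:

- $\operatorname{dom}F=\{F<\infty\}$ is $\{0\}$, $[0,\infty)$ or $\mathbb R$;
- $F$ is continuous on its domain;
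- $\inf_s(F(s)+\lambda s)>-\infty$ for all large $\lambda$.

By [DOV, Corollary 10.7], for fixed $\theta>0$ there is an a.s. finite $C$ with
$$|\mathcal L(z,0;s,\theta)+(z-s)^2/\theta|\le C\log^2(2+|z|+|s|).\tag{4}$$
Hence $\mathcal K_\theta$ preserves profiles.

Fix any countable $D\supset\mathbb Q$. For arbitrary functions $F^T$ and a profile $F$, write $F^T\to F$ if:

- **(C1)** $F^T(s)\to F(s)$ for $s\in D\cap\operatorname{dom}F$;
- **(C2)** $\liminf F^T(s_T)\ge F(s)$ whenever $s_T\to s$;
- **(C3)** $\liminf_T\inf_s(F^T(s)+\lambda s)>-\infty$ for all $\lambda\ge\lambda_0$, for some $\lambda_0$.

Together, (C1) and (C2) are equivalent to convergence of the values on $D$ and of the infima over compact intervals with endpoints in $D$.

For random functions, $F^T\Rightarrow F$ means that these countably many quantities converge jointly in law, and that $\inf_s(F^T(s)+\lambda s)\ge-O_P(1)$ for each $\lambda$ above a deterministic $\lambda_0$. By Skorokhod's theorem we may then assume $F^T\to F$ almost surely along subsequences, jointly with countably many other tight variables. The domains of our limits are always deterministic.

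**Lemma 4.** Let $F$ be a profile. Let $W$ be a deterministic continuous path with $|W_j(s)-\beta_js|\le A(1+|s|)^{2/3}$.

(a) $\mathcal BF$ is a profile. For $k\ge1$ its domain is $\mathbb R$ if $\operatorname{dom}F=\mathbb R$, and $[0,\infty)$ otherwise.

(b) Let $F^T\to F$, $r^T\to r$ and $\beta^T\to\beta$. Let $W^T\to W$ locally uniformly, with $|W^T_j(s)-\beta^T_js|\le A(1+|s|)^{2/3}$. Then the corresponding operators satisfy $\mathcal B^TF^T\to\mathcal BF$.

(c) If $r_j=0$, then $\mathcal B$ is the operator for the indices $1,\dots,j$ followed by the operator for $j+1,\dots,k$.

*Proof.* The time $\sigma$ has exponential tails, uniformly in large $T$. Let $\Sigma$ be the sum in (3), let $\ell=s-Z_\sigma$, and let $b$ bound all the drifts. Then
$$|\Sigma|\le b\ell+2A\sigma(1+|s|+\ell)^{2/3}\le(b+1)\ell+|s|+1+8A^3\sigma^3 .$$
For $\lambda\ge\max(\lambda_0,b+2)$, (C3) therefore gives
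$$F^T(Z_\sigma)+\Sigma\ \ge\ -\lambda s-|s|+\ell-C_{\lambda,A}\,\sigma^3.\tag{5}$$
Using $\lambda-1$ for $s\ge0$ and $\lambda+1$ for $s\le0$ proves (C3) for $\mathcal B^TF^T$, and the linear bounds for $\mathcal BF$.

*Approximation.* For the limiting data, consider a policy of finite cost with $\mathsf E_J\ell<\infty$. If $\operatorname{dom}F\neq\mathbb R$, it is bounded. Otherwise replace $Z_n$ by $Z_n\vee z$, where $z\to-\infty$ through points with $F(z)=\min_{(-\infty,z]}F$. This does not increase $F(Z_\sigma)$, and $\mathsf E_J\Sigma$ converges by domination.

Next round $Z_1,Z_2,\dots$ down to a fine dyadic grid. This keeps $Z_\sigma$ in $\operatorname{dom}F$, and the cost converges as the mesh shrinks. So the infimum (3) is the same over policies with $\mathsf E_J\ell<\infty$ as over *simple* policies, meaning those in which $Z_1,Z_2,\dots$ take finitely many dyadic values.

*Upper bound.* Use a fixed simple policy of finite cost in $\mathcal B^TF^T(s)$. After any step of $J$ that has limiting probability zero, let the policy jump to its smallest value. By (C1) and the tail bound on $\sigma$, its cost converges. Hence $\limsup\mathcal B^TF^T(s)\le\mathcal BF(s)$.

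*Lower bound.* Let $s_T\to s$, and take nearly optimal policies along a subsequence on which their costs are bounded above. By (5), $\mathsf E_J\ell$ is bounded. Along a diagonal subsequence, the policies converge on every path of $J$ of positive limiting probability.

Apply Fatou's lemma to the sum over paths, using (5) and (C2). The limiting policy has $\mathsf E_J\ell<\infty$, and its cost is at most the lower limit of the costs. This proves (C2), and hence (b).

Applied to constant data, the lower bound shows that $\mathcal BF$ is lower semicontinuous. Its domain is clear from (3). For upper semicontinuity on the domain, turn a simple policy from $s$ into one from a nearby $s'$ by using $Z_n\wedge s'$ for $n\ge1$. This proves (a).

If $r_j=0$, the chain cannot step from $j$ to $j+1$. Cutting a policy at the first visit to $j$ gives one inequality in (c). Concatenating simple policies gives the other. ∎

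## 3. Tools for the exclusion process

Put $K=\lceil\log^2T\rceil$. We write *w.o.p.* for "with probability $1-O(T^{-A})$ for every $A$". Set $x_0(0)=0$ and $x_0(t)=+\infty$ for $t>0$, so that $\Phi_0=\mathfrak d$.

A *homogeneous process* is an ASEP $(\xi_i)_{i\in\mathbb Z}$ of normal particles. We allow $\xi_i=+\infty$ for all $i$ below some label. Its height function is $h^\xi(z,t)=\max\{i:\xi_i(t)>z\}$.

### 3.1 Couplings

The first coupling attaches the Poisson clocks to labels.

**Lemma 5 (locality).** Suppose two systems have the same rates, clocks and initial positions on labels $\le a+K$, and that particles $a+1,\dots,a+K$ are normal. Then w.o.p. they agree on all labels $\le a$ up to time $2T^2$.

*Proof.* Consider two systems on labels $\le a+K$. In $y^+$ the left jumps of particle $a+K$ are never performed, and in $y^-$ they are always performed. Each clock ring preserves order, so both given systems lie between $y^-$ and $y^+$.

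Let $\zeta$ be the first time $y^+_{a+1}\ne y^-_{a+1}$. Until $\zeta$ the two systems agree on labels $\le a+1$. Until that time, the drift of
$$\sum_{j=1}^K\tau^{j-1}(y^+_{a+j}-y^-_{a+j})$$
telescopes to $p\tau^K$. The sum is nonnegative, starts at $0$, and is at least $1$ at time $\zeta$. Thus $P(\zeta\le t)\le pt\tau^K$. ∎

In the second coupling, all homogeneous processes use common clocks attached to sites. If all particles $i>a$ of $x$ are normal, they use these clocks too, while particles $i\le a$ have their own. Checking one ring at a time gives the following.

**Comparison principle.** Let $\xi$ be homogeneous. If $\xi_i(t_0)\le x_i(t_0)$ for $i>a$, and $\xi_a\le x_a$ on $[t_0,t_1]$, then $\xi_i\le x_i$ on $[t_0,t_1]$ for all $i>a$. The same holds with the inequalities reversed, and between two homogeneous processes.

This statement is pathwise, so $\xi$ may be relabelled in a way that depends on the future.

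The next lemma is an approximate form of the envelope property of TASEP. The use of blocking measures for lower-class particles comes from [FKS, BS], and related estimates appear in [QS, ACH].

**Lemma 6 (envelope).** Let $g,g'$ be homogeneous processes started at time $t_0\ge 0$ from data independent of the later clocks. Let $f$ start from $f_i=\min(g_i,g_i')$. Then w.o.p., uniformly in the data,
$$h^f(z,t)\ge\min(h^g,h^{g'})(z,t)-K^2\qquad(|z|\le T^3,\ t_0\le t\le T^2).$$
Consequently $f_i\ge\min(g_{i+K^2},g'_{i+K^2})$ in this region.

*Proof.* For an integer interval $I$, let $h^I$ evolve from $\min_{w\in I}\{h^f(w,t_0)+(w-z)_+\}$. Split $I=[l,r]$ into $I'=[l,m]$ and $I''=[m,r]$. The occupation variables satisfy $\eta^{I'}\le\eta^I\le\eta^{I''}$.

Call the particles of $\eta^I-\eta^{I'}$ second class and those of $\eta^{I''}-\eta^I$ third class. Both sets are finite. At any time, $(h^{I'}-h^I)(z)$ counts the second-class particles at sites $\le z$, and $(h^{I''}-h^I)(z)$ counts the third-class particles at sites $>z$.

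Read the two classes from left to right as a word. Let inv be the number of pairs in which a second-class particle precedes a third-class one. Initially $\mathrm{inv}=0$.

Condition on the evolution of $(\eta^{I'},\eta^{I''})$. Two consecutive letters occupying adjacent sites then swap at rate $p$ if this lowers inv, and at rate $q$ if it raises inv. Each such swap dynamics preserves the measure $\tau^{\mathrm{inv}}$, which dominates the initial point mass. So at any fixed time each word has probability at most $\tau^{\mathrm{inv}}$.

Words with $\mathrm{inv}=n$ correspond injectively to partitions of $n$, of which there are at most $e^{C\sqrt n}$. Hence $\mathrm{inv}<K^2$ w.o.p., and this implies
$$h^I\ge\min(h^{I'},h^{I''})-K.$$

Start from $I=[-2T^3,2T^3]$ and bisect $O(\log T)$ times, down to intervals with two points. Take a union bound over these intervals and a unit grid of times. Each final $h^I$ starts from a single wedge, which dominates $h^g$ or $h^{g'}$.

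Finally, w.o.p. the first $h^I$ agrees with $h^f$ on $|z|\le T^3$, by finite speed of propagation. Also w.o.p. no bond there rings more than $K$ times in a unit time interval. The total error is $O(K\log T)\le K^2$. ∎

### 3.2 The homogeneous limit

A *section* is one of the maps
$$V_i(s)=(i,\,ui+sT),\qquad H_t(s)=(\lfloor(t-sT)/u\rfloor,\,t).$$
The first follows one particle and the second is a snapshot. Points with the same $s$ lie on the same characteristic.

**Theorem A** ([ACH, Theorem 2.10]). Let $\xi$ be homogeneous, with deterministic initial data. Suppose $\phi^\xi\circ H_0\ge-C(1+|s|)$, and that $\phi^\xi\circ H_0$ epi-converges to a lower semicontinuous $f\not\equiv\infty$. If $\theta_T(t/u)\to\theta\in(0,\infty)$, then $\phi^\xi\circ H_t$ converges in law, locally uniformly, to $\mathcal K_\theta f$.

In [ACH] this is stated, with the opposite sign, for the function
$$s\mapsto\frac{h(z,t)-\rho(vt-z)}{\rho\sqrt{vT}},\qquad z=\gamma(1-2\rho)t+\gamma\rho sT .$$
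Up to rounding, its epigraph is the image of that of $\phi^\xi\circ H_t$ under a shear of size $O(T^{-1/2})$. This affects neither the hypotheses nor the conclusion. By translation and conditioning, the theorem also applies at other starting times and to random data independent of the later clocks.

For fixed $\lambda\in\mathbb R$ let $w=v-\lambda\sqrt{v/T}$. Let $\xi^\lambda$ be the homogeneous process, defined for all real times, with $\xi^\lambda_0(0)=0$ and stationary i.i.d. gaps satisfying $P(\text{gap}\ge j)=(w/\gamma)^j$. Write $\phi^\lambda=\phi^{\xi^\lambda}$.

Apply Theorem A with $n^{2/3}$ in place of $T$. Both for step data and for $\xi^\lambda$ this gives
$$\phi^\xi(n,un+O(1))=O_P(n^{1/3}T^{-1/2}),\qquad1\le n=O(T^{3/2}).\tag{6}$$
Indeed, at that scale the initial profile either converges to $\mathfrak d$ or is a diffusively scaled random walk with bounded drift. For bounded $n$ the claim is trivial.

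Let $\|f\|=\sup_s|f(s)|/(1+|s|)$. On $V_i$ we consider only times $|t|\le T^2$.

**Lemma 7.** Let $S$ and $S'$ be sections with indices $O(T^{3/2})$.

(i) The process $\phi^\lambda(S(s))-\phi^\lambda(S(0))+\lambda s$ converges in law, in $\|\cdot\|$, to a standard two-sided Brownian motion. Also $\phi^\lambda(S(0))=O_P(1)$.

(ii) Relabelling $\xi_i^\lambda\mapsto\xi^\lambda_{i+c}$ adds $-c/(\rho\sqrt{vT})$ to $\phi^\lambda\circ S$. The error is $o_P(1)$ in $\|\cdot\|$, uniformly in $|c|\le T^{2/3}$.

(iii) If $S(0)-S'(0)=o(T^{3/2})$, then $\phi^\lambda\circ S-\phi^\lambda\circ S'\to0$ locally uniformly in probability.

*Proof.* On $H_t$, the convergence in (i) is Donsker's theorem, with Doob's inequality on dyadic blocks controlling large $|s|$.

On $V_i$ we use a Poisson approximation in the spirit of [FF]. Delete the particles behind $d=i+K+1$, and give particle $d$ the rates $(\gamma,0)$. By Lemma 5 this w.o.p. does not change the trajectory of particle $i$.

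The remaining gaps form a stationary Jackson network with all loads equal to $w/\gamma$. The jumps of particle $d$ are its departures, so they form a Poisson process of rate $w$ by Burke's theorem [Ke, §2.4]. To reduce to a finite network, give a far-away leading particle the rates $(w,0)$ and send its label to $-\infty$.

By stationarity, w.o.p. particles $i$ and $d$ stay within $O(K^2)$ of each other. So the convergence in (i) follows from the same statement for a Poisson process. The bound at $S(0)$ is (6).

On $H_t$, relabelling shifts $s$ by $o(1)$, so (ii) follows from (i). On $V_i$, concentration for sums of geometric variables and a union bound give $\xi^\lambda_{i+c}-\xi^\lambda_i=-c/\rho+O(T^{0.4})$ w.o.p., for all the times and shifts considered.

Statement (iii) holds pointwise by stationarity and (6). It holds locally uniformly by (i). ∎

We call a relabelled copy of $\xi^\lambda$ a *barrier*. By (ii), a barrier can be raised by any random amount of size $O_P(1)$. By a union bound, Lemma 6 holds simultaneously for all such relabellings.

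## 4. Crossing normal particles

**Proposition 8.** Suppose all particles $i>a$ are normal, $0\le a\le b=O(T^{3/2})$, and $\theta_T(b-a)\to\theta$. If $\Phi_a\Rightarrow F$, then $\Phi_b\Rightarrow\mathcal K_\theta F$, with $\mathcal K_\theta$ independent of $F$.

*Proof.* We use the site coupling.

**Step 1: linear bounds.** For $\lambda\ge\lambda_0+2$, the bounds with slopes $\lambda\pm2$ give
$$\Phi_a(s)\ge-\lambda s+2|s|-O_P(1).\tag{7}$$
By Lemma 7, on any of our sections, $\xi^\lambda$ raised by $\mu$ lies within $|s|+O_P(1)$ of $\mu-\lambda s$. So for some $\mu=-O_P(1)$, its particle $a$ stays weakly behind $x_a$ during $[0,T^2]$.

Since $x(0)$ is packed, the barrier also starts behind $x$ at all labels $>a$. By comparison,
$$\phi^x(S(s))\ge-\lambda s-|s|-O_P(1)$$
on the part of any such section with labels $\ge a$. As after (5), this gives (C3).

**Step 2: transport over distances $o(T^{3/2})$.** This is a form of slow decorrelation; compare [CFP]. Fix $R>0$ and consider three cases.

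- (a) $\zeta=x$, $S=V_a$ and $S'=V_b$, with $b-a=o(T^{3/2})$.
- (b) $\zeta=x$, $S=V_a$, and $S'$ is the part of $H_{ua+RT}$ with labels $>a$.
- (c) $\zeta$ is homogeneous, $S=H_{ub-RT}$, and $S'$ is the part of $V_{b'}$ later than $S$, where $b'-b=O(K^2)$.

Put $F^T=\phi^\zeta\circ S$ and $G^T=\phi^\zeta\circ S'$, and suppose $F^T$ converges ($\Rightarrow$) to a profile. We claim that, jointly and with the same limit, $G^T$ satisfies (C2), and satisfies (C1) at interior points of its range.

*Upper bound.* Fix such a point $s\in D$ at which the limit is finite, and let $(i,t)=S(s)$. At time $t$, start a step process whose particles $j>i$ are packed behind $\zeta_i(t)$. It dominates $\zeta$. The point $S'(s)$ lies further along the same characteristic, at distance $o(T^{3/2})$. So (6) gives $G^T(s)\le F^T(s)+o_P(1)$.

*Lower bound.* Fix $L,\varepsilon>0$ and a large $\Lambda$. We show that, with probability tending to one,
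$$G^T(s_0)\ge\mu(s_0)-\varepsilon\quad\text{for all }|s_0|\le L,\qquad \mu(s_0):=L\wedge\inf_s\{F^T(s)+\Lambda|s-s_0|\}.\tag{8}$$
By (C3), $\mu=O_P(1)$ uniformly on $[-L,L]$.

By Lemma 7(i), the following has limiting probability as close to one as we wish once $\lambda$ is large. For all $|s_0|\le L$,
$$\phi^{\pm\lambda}(S(s))-\phi^{\pm\lambda}(S(s_0))\le\varepsilon/4-(\Lambda+1)|s-s_0|\quad\text{whenever }\pm(s-s_0)\ge0 .$$
Relabel both barriers so that they take the value $\mu(s_0)-\varepsilon/2+o_P(1)$ at $S(s_0)$. Their minimum then lies below $\zeta$ on all of $S$.

Evolve $f$ from this minimum, starting at time $0$ in cases (a) and (b), and at the time of $S$ in case (c). It stays below both barriers, so by comparison it stays below $\zeta$ on the relevant labels. Lemma 6 and Lemma 7(ii),(iii) now give $G^T(s_0)\ge\mu(s_0)-\varepsilon/2-o_P(1)$, uniformly in $s_0$. This proves (8).

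Now let $T\to\infty$, using (C2) and (C3) for $F^T$. Then let $\Lambda,L\to\infty$ and $\varepsilon\to0$. Since the limit is lower semicontinuous, (C2) follows for $G^T$.

Case (a) and Step 1 prove the proposition when $\theta=0$.

**Step 3: $\theta>0$.** At time $t_0=ua+RT$, start a homogeneous process $g$ with $g_i=x_i$ for $i>a$ and $g_i=+\infty$ for $i\le a$. Then $x\le g$ at all later times.

Let $F_R$ equal $F$ on $(-\infty,R]$ and $+\infty$ elsewhere. By case (b), the initial profile of $g$ epi-converges in law to $F_R$. By Step 1 it has a tight linear lower bound.

Theorem A and Step 1 give $\phi^g\circ H_{ub-R'T}\Rightarrow\mathcal K_\theta F_R$ for every fixed $R'$. By case (c), both $\phi^g\circ V_b$ and $\phi^g\circ V_{b+K^2}$ satisfy (C1) and (C2) with this same limit.

It remains to show that particle $a$ has no effect after time $t_0$. By (7), a barrier $\xi$ raised by $R-O_P(1)$ satisfies $\xi_a\le x_a$ on $[t_0,T^2]$, where the $O_P(1)$ does not depend on $R$. The process started at $t_0$ from $\min(g,\xi)$ is therefore below $x$ on labels $>a$. By Lemma 6,
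$$\min(g_{b+K^2},\xi_{b+K^2})\le x_b\le g_b .$$
On compact sets of $s$, the rescaled barrier is at least $R-O_P(1)$. By (4), $\mathcal K_\theta F_R=\mathcal K_\theta F$ on any given compact set with probability tending to one as $R\to\infty$. Letting $T\to\infty$ and then $R\to\infty$ finishes the proof. ∎

## 5. Crossing a block of defects

We now work under the hypotheses of Theorem 1. For a normal particle, (1) gives
$$\frac1{v_i}=\frac{1-\tau}{\gamma}+\frac{\tau}{v_{i+1}}.$$
Hence normal particles have $v_i\ge v+c$ for some $c>0$, and hypothesis 3 holds for every particle that is not a bottleneck.

**Proposition 9.** Let $0\le a<b=O(T^{3/2})$ with $b-a=O(K)$, and suppose there are no defects beyond $b$. Suppose that either $a=0$ or particles $a+1,\dots,a+K$ are normal. Let $\mathcal B$ be the operator for the bottlenecks $f_1<\dots<f_k$ in $(a,b]$. If $\Phi_a\Rightarrow F$, then $\Phi_b\Rightarrow\mathcal BF$, with $\mathcal B$ independent of $F$.

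*Proof.* We use clocks attached to labels.

**Step 1: an exact identity.** For $i>a$ put
$$Y_i=v_i\sum_{l\ge i}\frac{r_{i,l}}{p_l}\,y_l,\qquad\kappa_i=1-\frac{v_i}{p_i}=\frac{v_iq_i}{p_iv_{i+1}},\qquad \chi_i=\mathbf 1\{y_{i-1}>y_i\}.$$
Set $Y_a=y_a$ and $\kappa_a=0$. The $\kappa_i$ are bounded away from $1$. We have $Y_i=(1-\kappa_i)y_i+\kappa_iY_{i+1}$, and $Y_i$ is nonincreasing in $i$.

Let $P$ be the nearest-neighbour chain on $\{a,a+1,\dots\}$, absorbed at $a$, that steps down from $i$ with probability $(1-\kappa_i)/(1-\kappa_{i-1}\kappa_i)$. Whenever $G_i=(1-\kappa_i)g_i+\kappa_iG_{i+1}$ for all $i\ge a$, direct substitution gives
$$(PG)_i-G_i=\frac{(1-\kappa_{i-1})(1-\kappa_i)}{1-\kappa_{i-1}\kappa_i}\,(g_{i-1}-g_i).\tag{9}$$
In particular $(PY)_i\ge Y_i$, with equality when $\chi_i=0$.

The drift of $y_l$ is $p_l\chi_l-q_l\chi_{l+1}$, so the drift of $Y_i$ telescopes to $v_i\chi_i$. Thus
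$$Y_i(t)=U_i(t)-v_i\int_0^t(1-\chi_i)\,dt',\qquad U_i(t)=v_it+N_i(t).$$
Here $N_i$ is a martingale with jumps at most $1$ and bounded predictable bracket rate. It follows that
$$Y_i(t)=\inf_{0\le t'\le t}\{(PY)_i(t')+U_i(t)-U_i(t')\}.\tag{10}$$
Indeed, "$\le$" holds because $Y_i-U_i$ is nonincreasing and $Y\le PY$. Equality is approached through times with $\chi_i(t')=0$ tending to their supremum in $[0,t]$. Such times exist because $\chi_i(0)=0$. This is the reflection mechanism of queueing theory [HR, Re], in coordinates that turn the reflection matrix into a Markov kernel.

We need two facts about $P$. First, taking $g_i=i$ in (9) gives $G_i=i+O(1)$ and $PG\le G-c$. So the expected absorption time from any $i\le b+K$ is $O(K)$.

Second, put $f_0=a$, $\hat r_0=\hat r_k=0$, and
$$\hat r_j=\prod_{l=f_j}^{f_{j+1}-1}\kappa_l=r_{f_j,f_{j+1}}\frac{v_{f_j}}{v_{f_{j+1}}}\qquad(1\le j<k).$$
Then $\hat r_j\to r_j$, which shows that $r_j<1$. By (9), the function $i\mapsto\prod_{l=i}^{f_{j+1}-1}\kappa_l$ is harmonic between $f_{j-1}$ and $f_{j+1}$. So from $f_j$ the chain hits $f_{j-1}$ before $f_{j+1}$ with the probability (2) computed from $\hat r$. From $f_k$ it hits $f_{k-1}$ almost surely. Call this reduced kernel $\hat P$.

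**Step 2: removing the non-bottlenecks.** Put
$$\epsilon=T^{-1/2}\log^5T,\qquad\delta=\sqrt T/\log^3T,\qquad v'=v+\epsilon/2.$$
Then $\epsilon\delta=\log^2T$ and $K\delta=o(\sqrt T)$. The exponential martingale inequality and a union bound over integer starting times give, w.o.p.,
$$|N_i(t)-N_i(t')|\le\delta+\epsilon(t-t')/4\qquad(i>a,\ 0\le t'\le t\le T^2).$$
Only labels $i\le T^3$ need to be considered, since w.o.p. the others remain packed.

For $i\ge a$ define
$$\tilde Y_i(t)=\inf_{0\le t'\le t}\{Y_i(t')+v'(t-t')\}\le Y_i(t).$$

If $i$ is not a bottleneck, then $U_i(t)-U_i(t')\ge v'(t-t')-\delta$. So (10) gives $Y_i\ge(P\tilde Y)_i-\delta$. The right side grows at rate at most $v'$, and hence
$$\tilde Y_i\ge(P\tilde Y)_i-\delta.\tag{11}$$

If $i$ is a bottleneck, then $U_i(t)-U_i(t')\le v'(t-t')+\delta$, and hence $\tilde Y_i\ge Y_i-\delta$. So (11) also holds at a bottleneck at those times when $\chi_i=0$.

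Apply optional stopping to the chain $P$. At all times $Y_{f_j}\le(\hat PY)_{f_j}$. At times when $\chi_{f_j}=0$, we have $Y_{f_j}\ge(\hat P\tilde Y)_{f_j}-CK\delta$. The proof of (10) now gives
$$\inf_{t'\le t}\{(\hat P\tilde Y)_{f_j}(t')+U_{f_j}(t)-U_{f_j}(t')\}-CK\delta\ \le\ Y_{f_j}(t)\ \le\ \inf_{t'\le t}\{(\hat PY)_{f_j}(t')+U_{f_j}(t)-U_{f_j}(t')\}.\tag{12}$$
Optional stopping also gives
$$\tilde Y_{f_k}-CK\delta\le Y_i\le Y_{f_k}\qquad(f_k\le i\le b+K).\tag{13}$$

For $t=ua+sT$, rescale by
$$\mathsf Y_i(s)=\frac{Y_i(t)-vt+(1/\rho-1)a}{\sqrt{vT}},\qquad W^T_j(s)=\frac{U_{f_j}(t)-U_{f_j}(ua)-vsT}{\sqrt{vT}},$$
with the martingales frozen outside $[0,T^2]$. Then $\mathsf Y_a=\Phi_a$, and $\tilde Y_a$ becomes
$$\tilde\Phi_a(s)=\inf_{z\le s}\{\Phi_a(z)+c_T(s-z)\},\qquad c_T\to\infty.$$
If $\Phi_a\to F$, then $\tilde\Phi_a\to F$. Indeed, (C3) is inherited for $\lambda\ge0$. It forces near-minimizers of bounded value to approach $s$, which gives (C2). Then $\tilde\Phi_a\le\Phi_a$ gives (C1).

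Iterate (12), choosing nearly optimal times for the lower bound and using $\tilde Y_{f_j}\ge Y_{f_j}-\delta$ for $j\ge1$. The reduced chain has bounded expected lifetime. So, uniformly for $t\in[0,T^2]$,
$$\mathcal B^T\tilde\Phi_a-o(1)\le\mathsf Y_{f_k}\le\mathcal B^T\Phi_a,\tag{14}$$
where $\mathcal B^T$ uses $W^T$ and $\hat r$.

The rescaled $y_b$ satisfies the same bounds up to $o(1)$. For $k\ge1$ this follows from (13) and
$$y_b=Y_b+\frac{\kappa_b}{1-\kappa_b}(Y_b-Y_{b+1}).$$
For $k=0$ it follows from (13) and $Y_b\le y_b\le y_a$.

**Step 3: the noise.** Assume $k\ge1$, and let $\beta^T_j=\sqrt{T/v}\,(v_{f_j}-v)$. The processes $W^T$ are tight with continuous limit points, because their jumps vanish and their brackets are uniformly Lipschitz. Doob's inequality on dyadic blocks gives
$$\sup_s\frac{|W^T_j(s)-\beta^T_js|}{(1+|s|)^{2/3}}=O_P(1).$$

Let $E=\operatorname{dom}\mathcal BF$. For $s\in D\cap E$ we have $\mathsf Y_i(s)=O_P(1)$, uniformly in $f_1\le i\le b+K$. The lower bound follows from (13), (14) and (5). For the upper bound, with $z=s\wedge0$,
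$$\mathsf Y_i(s)\le\mathsf Y_{f_1}(s)\le\Phi_a(z)+W^T_1(s)-W^T_1(z).$$
Since $Y_i$ has drift $v_i\chi_i$, the time average of $\chi_i$ between any two points of $D\cap E$ is $v/v_i+o_P(1)$.

For $i\le j$, the predictable bracket rate is
$$\frac{d\langle N_i,N_j\rangle}{dt}=v_iv_j\,r_{i,j}\sum_{l\ge j}\frac{r_{j,l}^2}{p_l^2}\,(p_l\chi_l+q_l\chi_{l+1}).$$
The weights decay geometrically, so after time averaging we may replace $\chi_l$ by $v/v_l$. By (1),
$$\frac{r_{j,l}^2}{p_l^2}\Big(\frac{p_l}{v_l}+\frac{q_l}{v_{l+1}}\Big)=\frac{r_{j,l}^2}{v_l^2}-\frac{r_{j,l+1}^2}{v_{l+1}^2}.$$
The sum therefore telescopes. For two bottlenecks $i\le j$, the averaged bracket rate is $v\,r_{i,j}\,v_i/v_j+o_P(1)$. By the martingale functional central limit theorem, $W^T$ converges on $E$ to the Brownian motion $W$ of Section 1.3. Its values off $E$ do not enter $\mathcal BF$.

It remains to check independence, which is trivial if $a=0$. Otherwise, by the proof of Lemma 5, $\Phi_a$ agrees w.o.p. with a function of the clocks of labels $\le a+K$. Condition on any event of those clocks whose probability is bounded below. The $N_{f_j}$ remain martingales with the same brackets, so $W^T$ has the same limit. Hence $W$ is independent of $F$.

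**Step 4: conclusion.** By Lemma 4(b), both sides of (14) converge jointly to $\mathcal BF$. Passing from the rescaled $y_b$ to $\Phi_b$ shifts time and centering by $O(K)$ before rescaling. This preserves (C2) and (C3). It preserves (C1) because $y_b$ moves by $O_P(K)$ in that time. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Split the defects into blocks, cutting wherever consecutive labels differ by more than $2K$. It suffices to work along subsequences on which the block pattern is constant and $\theta_T$ converges at every defect.

Let block $j$ have first label $d_j$ and last label $b_j$, and put $b_0=0$. Let $x^{(j)}$ be the system in which the defects after block $j$ are made normal. This changes the effective speeds in the first $j$ blocks by $O(\tau^K)$, so the hypotheses persist with the same limiting parameters.

We proceed by induction from $\Phi_0=\mathfrak d$. Suppose $\Phi_{b_{j-1}}\Rightarrow F$ in $x^{(j-1)}$, and put $a=\max(d_j-K-1,0)$.

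1. Proposition 8 gives $\Phi_a\Rightarrow\mathcal K_{\theta'}F$ in $x^{(j-1)}$, where $\theta'=\lim\theta_T(a-b_{j-1})$.
2. By Lemma 5 the same holds in $x^{(j)}$.
3. Proposition 9 gives $\Phi_{b_j}\Rightarrow\mathcal B\mathcal K_{\theta'}F$ in $x^{(j)}$, where $\mathcal B$ is the operator of block $j$.

A last application of Proposition 8 reaches the label $M$.

Blocks without bottlenecks contribute the identity. Consecutive operators $\mathcal K$ merge, by metric composition and the independent increments of $\mathcal L$. Consecutive bottlenecks in different blocks have $r_j=0$, so blocks with the same limit of $\theta_T$ merge by Lemma 4(c). This gives the stated limit. Since $D$ may contain any prescribed finite set, the finite-dimensional distributions converge. ∎

**Proof of Corollary 2.** If $v_*<\gamma$, the minimizers are defects, by the recursion at the start of Section 5. Apply Theorem 1, in which all $\theta_j=0$. ∎

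**Proof of Corollary 3.** (a) By Theorem 1, the limit is the same as for TASEP with normal rate $\gamma$ and with rates $v+\beta_j\sqrt{v/T}$ at the labels $a_j$. In TASEP, $y_M$ is the departure process of $M$ exponential queues in series. Its law does not depend on their order [We]. Move the defects to labels $1,\dots,k$ and apply Theorem 1 again.

(b) From state $1$ the chain is absorbed at the next step with positive probability. So for $F=\mathfrak d$, a policy of finite cost must move to $0$ on its first visit to state $1$. Therefore
$$X(s)=\min_{0\le z\le s}\{W_1(z)+W_2(s)-W_2(z)\}.$$
Write $W_j=\sqrt r\,B+\sqrt{1-r}\,B_j$ with independent standard Brownian motions. The same minimum formed from $B_1,B_2$ has the law of $\Lambda$ as a process [OY]. This proves the identity in law. It also gives
$$E\,X(1)=-2\sqrt{(1-r)/\pi}.$$

The rates $(p_1,q_1)=\big(\tfrac v{1-r},\tfrac{rv}{1-r}\big)$ and $(p_2,q_2)=(v,0)$ give $v_1=v_2=v$ and $r_{1,2}=r$. So every $r\in[0,1)$ occurs.

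Both for this $X$ and for Brownian last passage percolation of any rank,
$$\sup_{z\ge0}\big(|X(z)-X(s)|-|z-s|\big)=O_P(1)$$
uniformly in $s\ge0$. By (4) and the translation invariance of $\mathcal L$, we get $\mathcal K_1X(s)-X(s)=O_P(1)$. Brownian scaling then shows that $s^{-1/2}\mathcal K_1X(s)$ converges in law to $X(1)$ as $s\to\infty$.

Thus the law of either process determines $E\,X(1)$, and hence $r$. For TASEP with $\beta=0$ this mean is $0$ in rank one and at most $-2/\sqrt\pi$ in every higher rank. For $0<r<1$ it lies strictly between these values. ∎
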